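# Stability and decay of quantum breathers in the infinite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pinned harmonic lattice with one quartic site is treated in infinite volume, in any dimension, with no cutoff and no small parameter. Two methods are used. The first, based on outgoing phonon operators, shows that a stationary state has no dipole transition at any frequency inside an odd multiphonon band. As a result, every finite-energy state radiates until its time-averaged amplitude lies below an explicit ceiling, and no classical breather is a limit of stationary quantum states. The second, based on log-concavity of the ground state, produces a stable, exponentially localized breather in the gap between the one- and three-phonon bands. For the chain with unit frequencies this state exists for $0<\lambda\le 8.2$ and is absent for $\lambda\ge 40$.

## I. Introduction

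A nonlinear lattice can hold energy near one site indefinitely. An atom that swings hard enough oscillates above the phonon band, and if none of its harmonics falls in the band it has nothing to radiate into. The resulting periodic motions are the discrete breathers [1–3].

Whether they survive quantization has been disputed. A quantum of the local vibration can break into several phonons, and perturbative estimates of this process are old [4]. Hizhnyakov and coworkers went beyond perturbation theory and found finite lifetimes, either by treating the strong vibration as a classical drive or by a rotating-wave approximation [5]. Flach, Fleurov and Gorbach quantized the linear fluctuations about a classical breather and found no persistent radiation, while noting that higher orders might supply some [6]. Diagonalizations of small lattices show breather-like levels [7,8].

The work closest to ours is that of Schulman, Tolkunov and Mihokova [9,10]. They kept the nonlinearity at one site and quantized every atom. From a semiclassical path integral and from diagonalization of small rings, they concluded that the quantum breather is stable apart from tunneling. More recently, a perturbative master equation was used to argue that weak anharmonicity gives a localized mode a finite lifetime [11].

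Rigorous results on related models leave the question open. For a confined system coupled to massive bosons, asymptotic completeness is known [12], but it does not say which bound states exist. Embedded levels have been excluded at small coupling under a golden rule hypothesis [13]. Arbitrary coupling with a bounded band has been treated when at most two bosons are allowed [14]. For a large breather the first open channel may involve many phonons, and its amplitude could conceivably vanish.

In the present article we analyze the on-site model of Ref. [9] on the infinite lattice. There is only one anharmonic site, so tunneling plays no part.

Our first method shows that no multiphonon channel of the right parity can be closed by accident (Theorem 1). The proof is an induction on the number of phonons. Its ingredients are asymptotic annihilation operators [12,15], retarded commutators [16], and the uniqueness theorem behind the Reeh–Schlieder property [17]. The conclusion is akin to Aks's theorem that scattering implies production [18]. Its use to constrain long-time behavior (Theorem 2) parallels the classical argument of Komech and Komech [19].

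Our second method shows that the self-energy of the central atom is positive and analytic up to the three-phonon threshold, at every coupling. It combines a theorem of Brascamp and Lieb [20] with a Bochner-type identity. The use of such identities together with parity comes from work on log-concave measures [21]. This gives an exact criterion for a stable breather in the first gap, and an explicit range of couplings in which it holds (Theorem 3).

Our conclusion is that the stability claimed in Ref. [9] holds for the lowest breather in a window that contains the parameters quoted there. It fails at large amplitude, at strong nonlinearity, and for wide phonon bands (Theorems 2 and 4).

Section II defines the model. Sections III and IV present the two methods, and Sec. V applies them to the survival probability. The last section summarizes the results and their limits.

## II. Definitions and notation

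Unit-mass atoms occupy the sites of $\mathbb Z^d$, $d\ge1$. With $\hbar=1$ and $\omega_s,\omega_0,\lambda>0$,

$$
H=\tfrac12\sum_j p_j^2+\tfrac12\,x\cdot Kx+\tfrac14\lambda x_0^4,\qquad 
x\cdot Kx=\omega_s^2\sum_jx_j^2+\omega_0^2\sum_{\langle jk\rangle}(x_j-x_k)^2 . \tag{1}
$$

The phonon band is $B=(\omega_-,\omega_+)$, where $\omega_-=\omega_s$ and $\omega_+^2=\omega_s^2+4d\omega_0^2$. The $m$-phonon band is $mB=(m\omega_-,m\omega_+)$. Let $m_*$ be the least odd $m$ with $m\omega_+>(m+2)\omega_-$, and put $\nu_*=m_*\omega_-$. The odd bands then cover $(\nu_*,\infty)$.

Write $q=x_0$, $p=p_0$ and $\alpha=K_{00}=\omega_s^2+2d\omega_0^2$. The remaining atoms form the *host*. Let $K'$ be the compression of $K$ to $\ell^2(\mathbb Z^d\setminus\{0\})$, and set

$$
\hat\omega=\sqrt{K'},\qquad g=\omega_0^2\sum_{|j|=1}\delta_j,\qquad v=(2\hat\omega)^{-1/2}g .
$$

The Hilbert space is $L^2(\mathbb R)$ tensored with the Fock space of the host. The annihilation operator $a(f)$ is antilinear in $f$, and $N$ is the phonon number. With the host's zero-point energy removed, Eq. (1) means

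$$
H=h+H_{\rm ph}-qy,\qquad h=\tfrac12p^2+\tfrac12\alpha q^2+\tfrac14\lambda q^4,\qquad H_{\rm ph}=d\Gamma(\hat\omega),\qquad y=a(v)+a^*(v). \tag{2}
$$

"Even" and "odd" refer to the symmetry $x\to-x$. We write $X(t)=e^{iHt}Xe^{-iHt}$, so that

$$
\dot q=p,\qquad \ddot q=-\alpha q-\lambda q^3+y. \tag{3}
$$

The harmonic Green function $G_0(s)=\langle\delta_0,(K-s)^{-1}\delta_0\rangle$ satisfies

$$
1/G_0(s)=\alpha-s-\langle g,(K'-s)^{-1}g\rangle. \tag{4}
$$

**Lemma 1.** *The spectrum of $\hat\omega$ is absolutely continuous. If $J(\omega)\,d\omega$ is its spectral measure in the vector $v$, then $1/J$ is locally integrable on $B$, and*

$$
\int_B\frac{J(\omega)\,d\omega}{\omega-\omega_-}\le 2d\omega_0^2. \tag{5}
$$

*Proof.* The density of states of $K$ is a $d$-fold convolution of arcsine densities, so it is bounded below on compact subsets of $(\omega_-^2,\omega_+^2)$. Hence $\operatorname{Im}(-1/G_0)\le1/\operatorname{Im}G_0$ stays bounded as such a subset is approached from above. By Eq. (4), the spectral measure of $K'$ in $g$ is absolutely continuous in the open band, with density $\operatorname{Im}G_0/(\pi|G_0|^2)$.

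The reciprocal of this density is locally integrable because $G_0(\cdot+i0)$ is locally in $L^2$. For $d=1$ this is explicit. For $d\ge2$ the density of states is in $L^2$ by Young's inequality, and so is its Hilbert transform.

Below the band $G_0>0$, so Eq. (4) gives $\langle g,(K'-\omega_-^2)^{-1}g\rangle\le2d\omega_0^2$. This implies Eq. (5), since $(\omega+\omega_-)/2\omega\le1$, and excludes an atom at the lower edge. The upper edge is treated in the same way. Finally, on the orthogonal complement of the cyclic subspace of $g$, $K'$ coincides with $K$, which is absolutely continuous. ∎

We identify the cyclic subspace of $v$ with $L^2(B)$, so that $v=\sqrt J$.

**Lemma 2.** *$H$ is self-adjoint and bounded below. The operators $q$, $p$, $a(f)$ and $a^*(f)$ map $\mathcal D=\bigcap_nD(H^n)$ continuously into itself.*

*Proof.* We use the standard global elliptic estimates for the anharmonic oscillator [22]: for $r\ge0$, $q$ maps $D(h^{r+1/4})$, and $p$ maps $D(h^{r+1/2})$, boundedly into $D(h^r)$. Since $\omega_-N\le H_{\rm ph}\le\omega_+N$, the operators $a(f)$ and $a^*(f)$ map $D(H_{\rm ph}^{r+1/2})$ boundedly into $D(H_{\rm ph}^r)$.

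Put $H_0=h+H_{\rm ph}$. Then $qy$ maps $D(H_0^{r+3/4})$ into $D(H_0^r)$, and the Kato–Rellich theorem applies. Each use of $H_0\xi=H\xi+qy\xi$ gains a quarter power of $H_0$. Induction gives $D(H^n)=D(H_0^n)$ with equivalent norms, and the claim follows. ∎

## III. The outgoing phonon approach

### A. Setting up the late-time states

We want to treat eigenstates and long-time limits together. Let $\mathfrak A$ be the algebra of operators that, together with their adjoints, map $\mathcal D$ continuously into itself. Fix a unit vector $\xi\in\mathcal D$ and a sequence $T_n\to\infty$. Taking the limit along a free ultrafilter, define

$$
\langle X\rangle=\lim_n\frac1{T_n}\int_0^{T_n}\langle\xi,X(t)\xi\rangle\,dt,\qquad X\in\mathfrak A. \tag{6}
$$

The integrand is bounded in $t$, so this is a positive, time-invariant functional. We call it a *late-time state*.

The GNS construction gives a Hilbert space with a cyclic vector $\Psi$, in which $\langle X\Psi,Y\Psi\rangle=\langle X^*Y\rangle$. It also gives a self-adjoint operator $L$ with

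$$
e^{iLt}X\Psi=X(t)\Psi,\qquad L\Psi=0 .
$$

The map $t\mapsto X(t)e^{-iHt'}\xi$ is smooth in $\mathcal D$, with bounds uniform in $t$ and $t'$. Time derivatives and integrals against integrable functions may therefore be moved through Eq. (6).

If $\xi$ is an eigenvector with energy $E$, one recovers the original Hilbert space, with $\Psi=\xi$ and $L=H-E$.

We say that $A\in\mathfrak A$ is *silent* on an open interval $I\subset(0,\infty)$ if

$$
\mathbf 1_I(-L)\,A\Psi=0 .
$$

Thus $A$ cannot lower the energy by an amount in $I$. Constants are silent on every such interval.

### B. The one-phonon band

Put $f_t=e^{-i\hat\omega t}f$. From $[H,a(f)]=-a(\hat\omega f)+\langle f,v\rangle q$ we get

$$
e^{iHt}a(f_t)e^{-iHt}=a(f)+i\int_0^t\langle f_{t'},v\rangle\,q(t')\,dt'. \tag{7}
$$

For any finite orthonormal family, $\sum_n\|a(f^{(n)})\Psi\|^2\le\langle N\rangle<\infty$. The map $f\mapsto a(f)\Psi$ is therefore Hilbert–Schmidt. By Lemma 1, $f_t\to0$ weakly, so $\|a(f_t)\Psi\|\to0$ as $t\to\pm\infty$.

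Apply Eq. (7) to $\Psi$ and take the Abel limit $t\to+\infty$. With $P$ the spectral resolution of $L$,

$$
a(f)\Psi=\lim_{\epsilon\downarrow0}\int\big\langle f,(\hat\omega+\nu+i\epsilon)^{-1}v\big\rangle\,dP(\nu)\,q\Psi. \tag{8}
$$

Now take $\varphi\in C_c^\infty(B)$ and $f=\bar\varphi/\sqrt J$, which is in $L^2(B)$ by Lemma 1. Then

$$
\langle f_t,v\rangle=\hat\varphi(t)\equiv\int\varphi(\omega)e^{i\omega t}d\omega
$$

is a Schwartz function. Consequently Eq. (7) has limits in $\mathfrak A$,

$$
b_\pm(\varphi)=a(f)+i\int_0^{\pm\infty}\hat\varphi(t)\,q(t)\,dt,\qquad b_\pm(\varphi)\Psi=0. \tag{9}
$$

Subtracting the two gives $2\pi i\,\varphi(-L)q\Psi=0$. Hence **$q$ is silent on $B$.**

We also need the energy transfer of $b\equiv b_+$. Its definition as a limit gives $e^{iHt}b(\varphi)e^{-iHt}=b(e^{-i\omega t}\varphi)$. Let $\chi\in\mathfrak A\Psi$ have compact spectral support $Z$ with respect to $L$. For $\eta\in\mathfrak A\Psi$, the function

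$$
(t,t')\mapsto\langle\eta,\,b(e^{-i\omega t}\varphi)^*e^{iLt'}\chi\rangle
$$

is bounded, and its frequencies lie in $\operatorname{supp}\varphi\times Z$. On the diagonal $t=t'$ it equals $\langle\eta,e^{iLt}b(\varphi)^*\chi\rangle$. Therefore

$$
b(\varphi)^*\chi\ \text{ has spectral support in }\ Z+\operatorname{supp}\varphi. \tag{10}
$$

### C. From one band to the next

**Lemma 3.** *Let $A\in\mathfrak A$ be such that $[a(f),A]$ is a constant for each $f$. If $A$ is silent on $I$, then $[p,A]$ is silent on $I+B$.*

*Proof.* Fix $\nu_1\in I$ and $\omega_1\in B$. Choose $\epsilon>0$ so that $[\nu_1-2\epsilon,\nu_1+2\epsilon]\subset I$ and $[\omega_1-\epsilon,\omega_1+\epsilon]\subset B$.

Let $\chi\in\mathfrak A\Psi$ have spectral support within $\epsilon$ of $-\nu_1-\omega_1$. Such vectors are dense in the spectral subspace of that open interval, because $\psi(L)X\Psi\in\mathfrak A\Psi$ for $\psi\in C_c^\infty$. Let $\varphi$ be supported within $\epsilon$ of $\omega_1$.

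By Eq. (10), $b(\varphi)^*\chi$ is supported in $-I$, so it is orthogonal to $A\Psi$. Since also $b(\varphi)\Psi=0$,

$$
0=\langle\chi,[b(\varphi),A]\Psi\rangle=i\int_0^\infty\hat\varphi(t)\,C(t)\,dt,\qquad C(t)=\langle\chi,[q(t),A]\Psi\rangle .
$$

The constant $[a(f),A]$ has dropped out because $\chi\perp\Psi$.

The function $C$ is smooth and bounded. Its transform $\int_0^\infty e^{izt}C(t)\,dt$ is analytic in the upper half plane and bounded by a constant times $1/\operatorname{Im}z$. We have just shown that its distributional boundary value vanishes on an interval about $\omega_1$. An analytic function with this property vanishes identically [17, Theorem 2-17].

Thus $C(t)=0$ for $t\ge0$, and $C'(0)=\langle\chi,[p,A]\Psi\rangle=0$. Since $\nu_1+\omega_1$ was an arbitrary point of $I+B$, the lemma follows. ∎

**Theorem 1.** *For every $d$, every $\lambda>0$ and every late-time state, $q$ is silent on $mB$ for all odd $m$, and $q^2$ is silent on $mB$ for all even $m\ge2$.*

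*In particular, let $\Phi$ and $\Phi'$ be eigenvectors of $H$ whose energies differ by an element of $mB$. Then $\langle\Phi',q\Phi\rangle=0$ if $m$ is odd, and $\langle\Phi',q^2\Phi\rangle=0$ if $m$ is even.*

*Proof.* The case $m=1$ was shown in Sec. III B. Suppose $q$ is silent on $mB$. So is $\ddot q$, because $\ddot q\Psi=-L^2q\Psi$. By Eq. (3), Lemma 3 applies to $\ddot q$, and

$$
[p,\ddot q]=i\alpha+3i\lambda q^2
$$

is silent on $(m+1)B$. Since $\lambda\neq0$, so is $q^2$. A second application shows that $[p,q^2]=-2iq$ is silent on $(m+2)B$. ∎

**Remark:** If the quartic term is replaced by a quadratic one, $[p,\ddot q]$ is a constant and the induction stops at once. A linear local mode can therefore sit inside a multiphonon band indefinitely. Resemblance to such a mode, the test used in Ref. [9], does not imply stability.

### D. A ceiling on the amplitude

**Theorem 2.** *Let $\bar\nu=\max(\nu_*,\omega_+)$. For every normalized initial state $\xi$ of finite mean energy,*

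$$
\limsup_{T\to\infty}\frac1T\int_0^T\lambda\,\|q\,e^{-iHt}\xi\|^2\,dt\ \le\ \max\{4\bar\nu^2,\ 2\lambda^{2/3}\}. \tag{11}
$$

*In particular, $\lambda\langle q^2\rangle$ obeys this bound in every eigenstate.*

*Proof.* The form $q^2$ is bounded relative to $H$, so by density we may take $\xi\in\mathcal D$. It then suffices to bound $R=\lambda\langle q^2\rangle$ in each late-time state.

Let $\mu$ be the spectral measure of $L$ in $q\Psi$, with moments $M_k$. By Theorem 1, $\mu$ is supported in $[-\bar\nu,\infty)$ and gives no weight to $-B$. Stationarity and Eq. (3) give

$$
M_0=\langle q^2\rangle,\qquad M_1=\tfrac12,\qquad M_2=\alpha M_0+\lambda\langle q^4\rangle-\langle qy\rangle,\qquad M_3=\tfrac12(\alpha+3R).
$$

From Eq. (8),

$$
\langle qy\rangle=2\operatorname{Re}\langle q\Psi,a(v)\Psi\rangle=2\lim_{\epsilon\downarrow0}\int d\mu(\nu)\int_B\frac{(\omega+\nu)\,J(\omega)\,d\omega}{(\omega+\nu)^2+\epsilon^2}.
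$$

The inner integral is negative for $\nu\le-\omega_+$. For $\nu\ge-\omega_-$ it is at most $2d\omega_0^2$, by Eq. (5). Hence $\langle qy\rangle\le4d\omega_0^2M_0$. Together with $\langle q^4\rangle\ge M_0^2$, this gives

$$
M_2\ge(R-2d\omega_0^2)M_0 .
$$

The support condition implies $\int(\nu+\bar\nu)(\nu-\sqrt R)^2d\mu\ge0$, and so

$$
(2\sqrt R-\bar\nu)M_2\le M_3+\tfrac12R+\bar\nu RM_0 .
$$

Suppose $R>4\bar\nu^2$. Then $\bar\nu<\sqrt R/2$, $\alpha<R/4$ and $2d\omega_0^2<R/8$, so that

$$
\tfrac{21}{16}R^{3/2}M_0\le\tfrac{17}8R+\tfrac12R^{3/2}M_0 .
$$

Since $R=\lambda M_0$, we obtain $R^{3/2}\le\frac{34}{13}\lambda<2^{3/2}\lambda$. ∎

Restoring $\hbar$ replaces $\lambda^{2/3}$ by $(\hbar\lambda)^{2/3}$ in Eq. (11) and leaves the bands unchanged. The ceiling therefore stays finite as $\hbar\to0$, and it does not depend on the initial energy. Below the ceiling there is also a semiclassical obstruction.

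**Corollary.** *Let $x^{\rm cl}(t)\in\ell^2$ be a nonconstant periodic solution of the classical equations of motion. There is no sequence of eigenstates or late-time states, with $\hbar\to0$, for which $\langle q(t)q\rangle$ converges for every $t$ to the autocorrelation function of $x_0^{\rm cl}$.*

*Proof.* If there were, the measures $\mu$ would converge weakly to the classical power spectrum, by Lévy's continuity theorem. By Theorem 1 the limit has no weight below $-\nu_*$. So $x_0^{\rm cl}$ is a trigonometric polynomial, of degree $n$ say.

Let $\Omega$ be the fundamental frequency and $\hat x^{(k)}\in\ell^2$ the Fourier coefficients of $x^{\rm cl}$. If $n\ge1$, then

$$
(K-9n^2\Omega^2)\,\hat x^{(3n)}=-\lambda\big(\hat x_0^{(n)}\big)^3\delta_0\ne0,\qquad \hat x_0^{(3n)}=0 .
$$

Thus $\hat x^{(3n)}$ is an eigenvector of $K'$. If $n=0$, any nonzero $\hat x^{(k)}$ with $k\neq0$ is one. Both cases contradict Lemma 1. ∎

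## IV. The ground state approach

### A. The self-energy

We turn to the gap between $B$ and $3B$. Let $\Psi_0$ be the ground state, with energy $E_0$, and let $\mu_{\rm g}$ be the spectral measure of $H-E_0$ in $q\Psi_0$. Define

$$
G(s)=\int\frac{2\nu\,d\mu_{\rm g}(\nu)}{\nu^2-s},\qquad \Sigma(s)=\frac1{G(s)}-\frac1{G_0(s)},\qquad S=3\lambda\|q\Psi_0\|^2 .
$$

Two explicit constants will be used:

$$
\bar e=\tfrac3{16}(12\lambda)^{1/3}+\tfrac\alpha2(12\lambda)^{-1/3},\qquad 
\Lambda=\min_{\tau\ge0}\Big[(\tau+\omega_-)^2+\frac{3\lambda}{8(\tau+\bar e)}\Big].
$$

**Proposition.** *For every $\lambda>0$ the following hold.*

*(i) $H$ has a unique ground state, which is even. On its orthogonal complement $H-E_0\ge\omega_-$, and on the even part of that complement $H-E_0\ge2\omega_-$. Moreover $\|q\Psi_0\|^2\ge1/(8\bar e)$.*

*(ii) $\Sigma$ is analytic off $[9\omega_-^2,\infty)$ and nonincreasing for $s<9\omega_-^2$.*

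*(iii) For $s<9\omega_-^2$, with $c=9\omega_-^2-s$,*

$$
\frac{cS}{c+2S}\le\Sigma(s)\le S, \tag{12}
$$

$$
\Sigma(s)\ge\Lambda-\omega_-^2\qquad\text{if also } s\le\Lambda. \tag{13}
$$

We first prove this for finitely many oscillators and then pass to the limit.

### B. Finitely many oscillators

Let $K\ge\omega_-^2$ be any finite real symmetric matrix with $K_{00}=\alpha$. Let $V=\frac12x\cdot Kx+\frac14\lambda q^4$, and write $\Psi_0=e^{-W}$.

We use Theorem 6.1 of Ref. [20]: if $V-\frac12\omega_-^2|x|^2$ is convex, so is $W-\frac12\omega_-|x|^2$. Thus the Hessian satisfies $W''\ge\omega_-$.

In this subsection, brackets and norms refer to the measure $\Psi_0^2\,dx$, and functions are real. The operator $H-E_0$ becomes

$$
L=-\tfrac12\nabla^2+\nabla W\cdot\nabla,\qquad \langle F,LF\rangle=\tfrac12\|\nabla F\|^2 .
$$

All its powers are essentially self-adjoint on $C_c^\infty$ [23]. The inequalities below therefore extend from $C_c^\infty$ to the relevant form domains.

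*Spectral gaps.* Differentiation gives $\nabla LF=(L+W'')\nabla F$. Hence

$$
\|LF\|^2\ge\tfrac12\langle\nabla F,L\nabla F\rangle+\omega_-\langle F,LF\rangle .
$$

Dropping the first term gives the gap $\omega_-$. If $F$ is even, $\nabla F$ has mean zero, so the first term is at least $\omega_-\langle F,LF\rangle$. This gives the even gap $2\omega_-$.

*A second-order inequality.* Differentiating the Schrödinger equation for $e^{-W}$ twice yields

$$
LW''+(W'')^2=V'' .
$$

For a vector field $u\in C_c^\infty$, integration by parts gives

$$
2\langle Lu,W''u\rangle=\sum_k\langle\partial_ku,W''\partial_ku\rangle+\langle u,(LW'')u\rangle .
$$

Combining the two,

$$
\|(L+W'')u\|^2=\|Lu\|^2+\sum_k\langle\partial_ku,W''\partial_ku\rangle+\langle u,V''u\rangle .
$$

Let $\mathcal E$ be the Hilbert space of odd functions with inner product $(F,F')=\langle\nabla F,\nabla F'\rangle=2\langle F,LF'\rangle$. The operator $T=L^2$ is self-adjoint on $\mathcal E$. Taking $u=\nabla F$ above, we find

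$$
(F,TF)=\|\nabla LF\|^2\ge\langle u,(L^2+2\omega_-L+K)u\rangle+3\lambda\|qu_0\|^2. \tag{14}
$$

The coordinates $x_j$ are orthonormal in $\mathcal E$. Their orthogonal complement $\mathcal E_\perp$ consists of those $F$ for which $\nabla F$ has mean zero. For such $F$ the components of $u$ are even and of mean zero, so $L\ge2\omega_-$ on them. By Eq. (14), the compression $T_\perp$ of $T$ to $\mathcal E_\perp$ satisfies

$$
T_\perp\ge(4+4+1)\,\omega_-^2=9\omega_-^2 .
$$

*Elimination of $\mathcal E_\perp$.* The equations of motion give

$$
Tx_j=\partial_jV=(Kx)_j+\delta_{j0}(Sq+\zeta),\qquad \zeta=\lambda q^3-Sq\in\mathcal E_\perp .
$$

Let $P_0$ be the projection on site $0$. The Schur complement of $T-s$ on the linear functions is $K+\Sigma(s)P_0-s$, where

$$
\Sigma(s)=S-(\zeta,(T_\perp-s)^{-1}\zeta). \tag{15}
$$

Since $G(s)=(q,(T-s)^{-1}q)$, this agrees with the earlier definition of $\Sigma$. Statement (ii) and the upper bound in Eq. (12) follow.

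*The fourth moment.* The off-diagonal block of the resolvent gives

$$
(q,(T+\kappa^2)^{-1}\zeta)=-G(-\kappa^2)\,(\zeta,(T_\perp+\kappa^2)^{-1}\zeta)\le0 .
$$

Its integral over $\kappa\in\mathbb R$ is $\pi(q,T^{-1/2}\zeta)=2\pi\langle q,\zeta\rangle$. So $\langle q^4\rangle\le3\langle q^2\rangle^2$, a case of Lebowitz's inequality [24]. With $X=3\lambda q^2$, this reads

$$
(\zeta,\zeta)=\operatorname{Var}X\le2S^2. \tag{16}
$$

*Lower bounds.* For $s<9\omega_-^2$, Eq. (15) says that $\alpha-s+\Sigma(s)$ is the minimum of $(F,(T-s)F)$ over $F\in q+\mathcal E_\perp$. For such $F$, $u-\delta_0$ is even and has mean zero. Insert this in Eq. (14) and use $K\ge\omega_-^2$ on the mean-zero part. The components other than $u_0=1+w$ contribute nonnegative terms, so

$$
\Sigma(s)\ge\inf_w\Big\{\big\langle w,[(L+\omega_-)^2-s]w\big\rangle+\big\langle X(1+w)^2\big\rangle\Big\}, \tag{17}
$$

where $w$ runs over even functions of mean zero.

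The first term is at least $c\|w\|^2$. In the second, use $(1+w)^2\ge2\theta(1+w)-\theta^2$ and $\langle Xw\rangle=\langle(X-S)w\rangle$. Completing the square in $w$ and using Eq. (16),

$$
\Sigma(s)\ge2\theta S-\theta^2S\,(1+2S/c).
$$

The choice $\theta=c/(c+2S)$ gives the lower bound in Eq. (12).

For Eq. (13), measure energies as in Eq. (2). Completing the square in the host variables gives $H\ge p^2/2$, because $\langle g,K'^{-1}g\rangle<\alpha$. A Gaussian of variance $(12\lambda)^{-1/3}$, tensored with the host vacuum, gives $E_0\le\bar e$. By the uncertainty principle, a normalized state of mean energy $E_0+\tau$ therefore has

$$
\langle q^2\rangle\ge\frac1{8(\tau+\bar e)} .
$$

The case $\tau=0$ completes (i). Next put $\psi=1+w$, so that $\|\psi\|\ge1$. The expression in braces in Eq. (17) equals

$$
\big\langle\psi,[(L+\omega_-)^2+X-s]\psi\big\rangle+s-\omega_-^2\ \ge\ (\Lambda-s)\|\psi\|^2+s-\omega_-^2 ,
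$$

where we used Jensen's inequality for $(L+\omega_-)^2$. For $s\le\Lambda$ this is at least $\Lambda-\omega_-^2$.

### C. The infinite lattice

Let $K_n'$ be a step function of $K'$, taking finitely many values, with $K'\le K_n'\le\min(K'+1/n,\ \omega_+^2)$. Define $K_n$ and $H_n$ by replacing $K'$ with $K'_n$.

The vector $g$ generates a finite-dimensional subspace under $K'_n$. Hence $H_n$ is a system of the kind just treated, together with decoupled free phonons whose frequencies lie in $[\omega_-,\omega_+]$. In particular, (i) holds for $H_n$.

The relative bound of $H_n-H$ with respect to $H$ tends to zero. Thus $H_n\to H$ in the norm resolvent sense. The gaps pass to the limit, and the ground states converge in graph norm. It follows that $S_n\to S$, and that $G_n\to G$ off the real axis.

By Eqs. (15) and (16), the functions $\Sigma_n$ are locally uniformly bounded off $[9\omega_-^2,\infty)$. By Vitali's theorem they converge locally uniformly there. This proves the Proposition. ∎

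### D. Existence and localization

For $s>\omega_+^2$ put $\Delta(s)=-1/G_0(s)$. By Eq. (4) this function is positive and strictly increasing. At the ends of the gap, $\Sigma$ and $\Delta$ denote one-sided limits.

**Theorem 3.** *Suppose $\omega_+<3\omega_-$. In the odd sector, $H-E_0$ has at most one point of spectrum in $(\omega_+,3\omega_-)$. This point is present if and only if*

$$
\Sigma(\omega_+^2)>\Delta(\omega_+^2)\qquad\text{and}\qquad\Sigma(9\omega_-^2)<\Delta(9\omega_-^2). \tag{18}
$$

*It is then a simple eigenvalue $\nu_b$. Its eigenvector satisfies $\langle\Psi_b,q\Psi_0\rangle\ne0$ and, for some $C,\kappa>0$,*

$$
\|a(\delta_j)\Psi_b\|\le Ce^{-\kappa|j|}. \tag{19}
$$

*For $d=1,2$ the first condition in Eq. (18) holds for every $\lambda>0$. For $d\ge3$ it holds, at given $\lambda$ and $\omega_s$, when $\omega_0$ is small enough. In every dimension, the second condition holds if*

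$$
\lambda<\lambda_1\equiv\frac{2D}3\left(\frac1{G_0(0)}+\frac{9\omega_-^2D}{9\omega_-^2+2D}\right)^{1/2},\qquad D=\Delta(9\omega_-^2). \tag{20}
$$

*Proof.* Fix a compact subinterval of the gap and take $n$ large. By (i), an odd state of $H_n$ that contains decoupled phonons has excitation energy at most $\omega_+$ or at least $3\omega_-$. So only the finite system contributes spectrum in the subinterval.

By the Schur complement, its odd eigenvalues $\nu$ there are the solutions of $\Sigma_n(\nu^2)=\Delta_n(\nu^2)$, and they are simple. By monotonicity there is at most one. Norm resolvent convergence shows that $H-E_0$ has at most one odd spectral point in the gap, that it is simple, and that it solves $\Sigma(\nu^2)=\Delta(\nu^2)$.

Conversely, a solution is a pole of $G=1/(\Sigma-\Delta)$, and hence an atom of $\mu_{\rm g}$. By monotonicity, a solution exists exactly when Eq. (18) holds.

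Equation (12) gives $\Sigma(\omega_+^2)>0$, and $\Delta(\omega_+^2)=0$ for $d\le2$. For $d\ge3$, Eq. (4) gives $\Delta(\omega_+^2)\le2d\omega_0^2$. On the other hand, Eq. (12) and $S\ge3\lambda/(8\bar e)$ keep $\Sigma(\omega_+^2)$ away from zero as $\omega_0\to0$.

For the second condition, the first moment of $\mu_{\rm g}$ is $1/2$, so the Schwarz inequality gives $\|q\Psi_0\|^4\le G(0)/4$. With Eq. (12) at $s=0$,

$$
S\left(\frac1{G_0(0)}+\frac{9\omega_-^2S}{9\omega_-^2+2S}\right)^{1/2}\le\frac{3\lambda}2 .
$$

The left side increases with $S$. Thus $\lambda<\lambda_1$ implies $\Sigma(9\omega_-^2)\le S<D$.

It remains to prove Eq. (19). Use Eq. (8) with $\Psi=\Psi_b$ and $L=H-E_0-\nu_b$. The vector $q\Psi_b$ is even, so by (i) its spectral support lies in

$$
\{-\nu_b\}\cup[\,2\omega_--\nu_b,\infty).
$$

This set is at a positive distance from $[-\omega_+,-\omega_-]$. For $\nu$ in it, the functions

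$$
z\mapsto(2\sqrt z)^{-1/2}(\sqrt z+\nu)^{-1}
$$

are analytic and uniformly bounded in a fixed complex neighborhood of $[\omega_-^2,\omega_+^2]$. By Bernstein's theorem they can be approximated on that interval by polynomials of degree $k$, with error $Ce^{-\kappa k}$ uniformly in $\nu$. But $\langle\delta_j,K'^kg\rangle=0$ when $k<|j|_1-1$. The integrand of Eq. (8) with $f=\delta_j$ is therefore exponentially small in $|j|$, uniformly in $\nu$. ∎

## V. Time evolution

Take as initial state a single excitation of the central atom, $\xi=q\Psi_0/\|q\Psi_0\|$. By Wiener's theorem, its mean survival probability is

$$
\bar{\mathcal P}=\lim_{T\to\infty}\frac1T\int_0^T|\langle\xi,e^{-iHt}\xi\rangle|^2dt=\sum_\nu\frac{\mu_{\rm g}(\{\nu\})^2}{\|q\Psi_0\|^4}.
$$

**Theorem 4.**

*(a) If $\omega_+>3\omega_-$, that is, if $d\omega_0^2>2\omega_s^2$, then $\bar{\mathcal P}=0$ for every $\lambda>0$.*

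*(b) On every lattice, $\bar{\mathcal P}=O(\lambda^{-2/3})$ as $\lambda\to\infty$.*

*(c) Let $d=1$ and $\omega_s=\omega_0=1$. For $0<\lambda\le8.2$ the breather of Theorem 3 exists and $\bar{\mathcal P}>0$. For $\lambda\ge40$ it does not exist and $\bar{\mathcal P}=0$.*

*Proof.* By Theorem 1, $\mu_{\rm g}$ has no atom in any odd band. It has no weight below $\omega_-$. It has no atom at $\omega_-$ either, since for $s<\omega_-^2$ we have $0<G(s)\le1/\Sigma(s)$, which is bounded by Eq. (12).

(a) Here $\nu_*=\omega_-$, so no atom is possible.

(b) All atoms lie in $(\omega_-,\nu_*]$. By Eq. (13), their total weight is at most

$$
\tfrac12\nu_*G(0)\le\frac{\nu_*}{2(\Lambda-\omega_-^2)} .
$$

With $\|q\Psi_0\|^2\ge1/(8\bar e)$ this gives $\bar{\mathcal P}\le[4\nu_*\bar e/(\Lambda-\omega_-^2)]^2$. For large $\lambda$, $\bar e$ is of order $\lambda^{1/3}$ and $\Lambda$ is of order $\lambda^{2/3}$.

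(c) Now $B=(1,\sqrt5)$, $\nu_*=3$ and $\alpha=3$. Also $1/G_0(0)=\sqrt5$ and $\Delta(s)=\sqrt{(s-1)(s-5)}$, so $D=\sqrt{32}$. Equation (20) becomes

$$
\lambda_1=\frac{2\sqrt{32}}3\left(\sqrt5+\frac{9\sqrt{32}}{9+2\sqrt{32}}\right)^{1/2}>8.2 ,
$$

which proves the first statement.

For the second, $\Lambda$ increases with $\lambda$, because $\bar e/\lambda$ decreases. At $\lambda=40$ we have $\bar e<1.66$. Using $(\tau+1)^2\ge3(\tau+1)-\frac94$,

$$
\Lambda\ge\min_{\tau\ge0}\Big[3(\tau+1.66)+\frac{15}{\tau+1.66}\Big]-4.23\ \ge\ 2\sqrt{45}-4.23>9 .
$$

By Eq. (13), $1/G=\Sigma-\Delta>8-\sqrt{32}$ throughout $5<s<9$. So $G$ is analytic and bounded on that interval, which excludes atoms in $[\sqrt5,3]$, endpoints included. No other position is available. ∎

**Remark:** The choice of $q\Psi_0$ is not special. If $\Phi$ is an eigenvector with excitation energy $\nu$, the sequence $u_j=\langle\Phi,x_j\Psi_0\rangle$ is in $\ell^2$, and $(K-\nu^2)u$ is supported at the origin. If $u_0=0$, Lemma 1 forces $u=0$. Hence whenever $\bar{\mathcal P}=0$, every state $\sum_j c_jx_j\Psi_0$ with $c\in\ell^2$ decays as well. This includes one with the profile of a linear local mode.

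**Remark:** The values $\omega_s=\omega_0=1$, $\lambda=8$ quoted in Ref. [9] lie in the stable window when inserted in Eq. (1) as written. For that chain, however, the even bands cover $(2,\infty)$. By Theorem 1, no eigenstate with excitation energy above $2$ overlaps $q^2\Psi_0$, at any $\lambda>0$. In this sense there is no stable two-quantum breather even where the one-quantum breather is stable.

## VI. Conclusions

For a pinned lattice with one quartic site, the multiphonon bands govern the fate of the quantum breather. A level reached from the ground state by one displacement cannot lie inside an odd band, however many phonons its decay would require. In the first gap such a level exists under the exact criterion (18). It is then unique, infinitely long-lived and exponentially localized.

The stability reported in Refs. [9,10] is therefore correct for the lowest breather in a definite window, and incorrect as a general statement. Every finite-energy state radiates down to the ceiling (11), and no classical breather is recovered from stationary states as $\hbar\to0$.

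Several questions remain. We give no decay rates, so the results neither confirm nor refute the numerical lifetimes of Ref. [5]. We have not excluded embedded eigenstates that lie below the ceiling and satisfy all the selection rules of Theorem 1. For the unit chain, our estimates do not decide the criterion (18) in the range $8.2<\lambda<40$. Finally, we have not treated nonlinear bonds or lattices in which every site is anharmonic.
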